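\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Alph{mainThm}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\GC{\mathcal{GC}}
\def\calB{\mathcal B}
\def\calE{\mathcal E}
\def\calM{\mathcal M}
\def\Diff{\mathrm{Diff}}
\def\Emb{\mathrm{Emb}}
\def\Map{\mathrm{Map}}
\def\GL{\mathrm{GL}}
\def\fr{\mathrm{fr}}
\def\ve{\varepsilon}

\begin{document}

\title[Brunnian surgery and the graph complex]{Brunnian surgery and the Kontsevich graph complex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
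Botvinnik and Watanabe extended surgery on 3-valent graphs to a chain map from the Kontsevich graph complex, up to excess $\mu$, to the rational chains on $B\Diff^\fr_\partial(D^{2k})$ for large $k$. We give a short proof of their theorem, valid for $k\geq\mu+4$. The space of all Brunnian families at a vertex has a gap in its rational homology, and this reduces the construction for every valence to the IHX relation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

Surgery along 3-valent graphs goes back to the work of Goussarov and Habiro on finite type invariants (\cite{Gou,Hab}). It puts a Borromean link at each vertex and a Hopf link on each edge. Watanabe found that in higher dimensions the same recipe produces disk bundles which are detected by Kontsevich's characteristic classes (\cite{Kon,Wa09,Wa21}). Those classes are also defined for graphs of higher valence, and Botvinnik and Watanabe recently extended the surgery to such graphs (\cite{BW}). They build a family of string links for each valence, suspend and deloop it, and thicken the parameter spaces until their faces match. We give a shorter proof of their main theorem.

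The \emph{graph complex} $\GC$ is spanned over $\Q$ by finite connected graphs $\Gamma$ whose vertices have valence at least 3. Loops are allowed. Each graph carries an orientation of $\R^{E(\Gamma)}$, and reversing it changes the sign. The summand $\GC^{(n,m)}$ is spanned by the graphs of \emph{degree} $n=|E|-|V|$ and \emph{excess} $m=2|E|-3|V|$. The boundary $\partial\Gamma$ is the sum of all splittings of one vertex into two, with the new edge placed first in the orientation. We write $\GC^{(\leq\mu)}$ for the subcomplex of excess at most $\mu$, and $S_*(-;\Q)$ for normalized singular chains. The space $B\Diff^\fr_\partial(D^{2k})$ is the base point component of the classifying space for framed disk bundles which are standard near the boundary.

\begin{mainThm}[Main Theorem]\label{thm:main}
Let $\mu\geq1$ and $k\geq\mu+4$. There is a chain map
\[ \overline\phi\colon\GC^{(\leq\mu)}\to S_*(B\Diff^\fr_\partial(D^{2k});\Q) \]
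which sends $\GC^{(n,m)}$ into degree $(2k-3)n+m$ and has the following properties.
\begin{enumerate}
\item {\rm(Excess 0)} It extends the 3-valent graph surgery.
\item {\rm(Locality)} Each simplex of $\overline\phi(\Gamma)$ is a family of Brunnian surgeries, in the sense of \eqref{eq:sigma}, on $\Gamma$ or on a graph which contracts onto $\Gamma$.
\item {\rm(Canonicity)} Once the standard handlebodies are fixed, the construction determines $\overline\phi$ up to chain homotopy, compatibly with decreasing $\mu$.
\end{enumerate}
In particular, it induces $\overline\phi_*\colon H_{n,m}(\GC^{(\leq\mu)})\to H_{(2k-3)n+m}(B\Diff^\fr_\partial(D^{2k});\Q)$.
\end{mainThm}

This is \cite[Theorem~A]{BW}, where it is proved for $2k\geq2\mu^2+8\mu+10$. Properties (2) and (3) are the precise meaning we give to the word ``natural'' in that statement. As an example of the new range, the graph cycle of excess 2 containing the wheel with five spokes gives an $(8k-10)$-cycle for $k\geq6$, instead of $k\geq17$.

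\subsection{Brunnian families for a vertex}

A vertex $v$ with $\ell$ half-edges determines a handlebody $V_v$ with one handle for each half-edge $h$. The index $a_h$ of this handle is $k-1$ or $k$. Put
\[ \nu(v)=\sum_{h\in v}(a_h-1)-(2k-3). \]
Rather than construct one Brunnian family for $v$, we use the space $\calB(v)$ of all of them. A point of $\calB(v)$ is a point of $B\Diff^\fr_\partial(V_v)$ which is coherently trivialized whenever some handles are capped off (Definition~\ref{def:B}).

\begin{Thm}[Homology gap]\label{thm:gap}
Let $k\geq5$ and $\ell\geq3$, and write $\nu=\nu(v)$.
\begin{enumerate}
\item For $i\geq1$, the group $\pi_i\calB(v)$ maps isomorphically onto the subgroup of $\pi_iB\Diff^\fr_\partial(V_v)$ of classes which vanish when any one handle is capped off.
\item The space $\calB(v)$ is $(\nu-1)$-connected, $\dim H_\nu(\calB(v);\Q)=(\ell-2)!$, and $H_i(\calB(v);\Q)=0$ for $\nu<i\leq\nu+k-4$.
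\end{enumerate}
\end{Thm}

Brunnian families can be composed along trees in a strictly associative way (Theorem~\ref{thm:compose}), and the Borromean families satisfy IHX in the lowest homology group (Theorem~\ref{thm:ihx}). The latter lets us write down a chain map with values in the lowest homology groups. By the gap, it lifts to actual chains. No vertex of valence greater than 4 needs individual attention.

Several ingredients come from \cite{BW}: describing the Brunnian property by a homotopy limit, composing Brunnian null-isotopies, and fixing orientations by leaf forms. Lemma~\ref{lem:tree} is a version of the Stokes computation in \cite[\S10.2]{BW}. The sum over forests in \S\ref{ss:psi} is modelled on the forested graph complex (\cite[\S3.1]{CV}), and the complex of flags on the derived modular envelope (\cite{Cos,Gia}). Our one deep input is the general disjunction theorem of Goodwillie and Klein. It takes the place of the results on concordances and on the classification of links used in \cite{BW}. We refer to \cite{BW} for the definition of the 3-valent surgery, but use none of the results on higher vertices proved there.

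\subsection{Organization of the paper}

Section~\ref{s:prelim} contains the definitions. In Section~\ref{s:graph}, we deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:gap}, \ref{thm:compose} and \ref{thm:ihx}. These are proved in Sections~\ref{s:vertex}, \ref{s:operations} and \ref{s:leaf}, respectively. Section~\ref{s:concluding} lists what remains open.

\section{Preliminaries on handlebodies}\label{s:prelim}

Throughout, $k\geq5$ and $I=[0,1]$. Homology has rational coefficients unless indicated.

\subsection{Multiple disjunction}

We use the usual terminology for cubical diagrams (\cite[\S1]{Go}).

\begin{Thm}[{Goodwillie--Klein \cite[Theorem~E]{GK}}]\label{thm:GK}
Let $M$ be a smooth manifold of dimension $d\geq4$, and let $Q_1,\dots,Q_r$ $(r\geq1)$ be disjoint neat compact submanifolds of dimensions $q_i$. Let $H$ be a compact manifold of handle dimension at most $p$ relative to $\partial_0H\subset\partial H$. Fix an embedding of $\partial_0H$ in $\partial M$ disjoint from the $Q_i$. Then the map of $r$-cubes
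\[ \textstyle\Emb(H,M-\bigcup_{i\in S}Q_i)\to\Map(H,M-\bigcup_{i\in S}Q_i),\qquad S\subset\{1,\dots,r\}, \]
both taken relative to $\partial_0H$, is a $(d-2p-1+\sum_i(d-q_i-2))$-cartesian $(r+1)$-cube.
\end{Thm}

In particular, the induced map of total homotopy fibers has that connectivity.

\subsection{Framed embeddings}

Let $M,M'$ be compact framed $2k$-manifolds, possibly with corners. A \emph{framed embedding} $M\to M'$ is a smooth embedding $f$ together with a path of maps $A_t\colon M\to\GL_{2k}(\R)$ from $A_0=1$ to the derivative $A_1=Df$. We do not require $f$ to respect boundaries. The composition
\[ (f,A_t)(g,A'_t)=(fg,(A_t\circ g)A'_t) \]
is strictly associative. A framed embedding is \emph{the identity on $U$} if $f=\mathrm{id}$ and $A_t=1$ there.

Let $\Diff^\fr_\partial(M)$ be the group of framed self-embeddings which are the identity near $\partial M$. It is the homotopy fiber of the derivative
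\begin{equation}\label{eq:derivative}
\Diff_\partial(M)\to\Map_\partial(M,\GL_{2k}(\R)).
\end{equation}
Let $X(M)$ be the realization of its nerve, with base point $*$. This is a model for $B\Diff^\fr_\partial(M)$. We work with compactly generated spaces, and tacitly replace groups and spaces of embeddings by the realizations of their singular complexes.

A framed embedding $f\colon M\to M'$ induces $f_*\colon X(M)\to X(M')$, by conjugation and extension by the identity. For $M\subset M'$ this is the inclusion of a subcomplex. Disjoint submanifolds $M_1,\dots,M_r\subset M$ give commuting subgroups, hence a map
\[ X(M_1)\times\dots\times X(M_r)\to X(M),\qquad(x_i)\mapsto\textstyle\sum_ix_i. \]
This sum is strictly associative, commutative and natural, with unit $*$.

\subsection{Handlebodies and Brunnian families}

Put $a_+=k-1$ and $a_-=k$, and let $P=D^{2k-1}\times[-1,1]$ with its standard framing. Choose disjoint neat disks $Q_\pm\subset P$ of dimensions $a_\pm$, with $\partial Q_\pm$ in the end $D^{2k-1}\times\{\pm1\}$, so that closing them up in the ends gives a standard Hopf link $c_+\cup c_-$. Let $L_\pm$ be disjoint regular neighborhoods of $Q_\pm\cup(D^{2k-1}\times\{\pm1\})$. Thus $L_\pm$ is a collar with one handle of index $a_\pm$, and it contains the \emph{leaf} $c_\pm$. Up to a collar, $L_\pm$ is the complement in $P$ of a tubular neighborhood of $Q_\mp$.

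A \emph{vertex} is a finite set $v$ of at least three \emph{half-edges}, each with a sign. For $h\in v$, let $P_h$ be a copy of $P$, called a \emph{port}. We write $a_h,L_h,c_h$ for the objects above having the sign of $h$, and $Q_h^*\subset P_h$ for the disk of the opposite sign. Attach each $P_h$ to a central $2k$-disk along the end contained in $L_h$. Extend the framings of the ports over the resulting disk $D_v$. For $T\subset v$, put
\[ V_v^T=(\text{central disk})\cup\bigcup_{h\notin T}L_h\cup\bigcup_{h\in T}P_h,\qquad V_v=V_v^\emptyset. \]
We say that the handles in $T$ have been \emph{capped off}. Up to collars, $V_v^T$ is the exterior of the trivial string link $\bigcup_{h\notin T}Q_h^*$ in $D_v$, so capping off a handle means forgetting a component.

\begin{Def}[Brunnian families]\label{def:B}
Let $\calB(v)$ be the base point component of the space of maps $x\colon I^v\to X(D_v)$ such that
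\begin{enumerate}
\item[(B1)] $x(t)\in X(V_v^T)$, where $T=\{h\mid t_h>0\}$, and
\item[(B2)] $x(t)=*$ if $t_h=1$ for some $h$.
\end{enumerate}
\end{Def}

This space of maps is the total homotopy fiber of the cube $T\mapsto X(V_v^T)$. It maps to $X(V_v)$ by $x\mapsto x(0)$.

\subsection{The Borromean family}\label{ss:borromean}

Fix on $L_\pm$ a Thom form $\theta^0_\pm$ of the cocore of the handle, with $\int_{c_\pm}\theta^0_\pm=1$. Extension by zero gives closed $a_h$-forms $\theta_h^0$ on $V_v$ with disjoint supports.

Let $E\to M$ be a smooth bundle with structure group $\Diff_\partial(V_v)$. A form on $E$ is \emph{relative} if it vanishes near $M\times\partial V_v$. If $M$ is pointed and connected, a \emph{leaf form} $\theta_h$ is a closed form which equals $\theta^0_h$ near $M\times\partial V_v$ and on the base fiber. We have
\begin{equation}\label{eq:lowdeg}
H^j(V_v,\partial V_v)=0\quad\text{for }j<k,
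\end{equation}
so restriction to the base fiber is injective on relative cohomology in degrees $\leq k$. Hence two leaf forms for $h$ differ by the differential of a relative form. We orient total spaces by putting the base first, and omit $\wedge$ in products.

Now let $v=\{h_1,h_2,h_3\}$, so that $\nu(v)=a_{h_1}+a_{h_2}+a_{h_3}-2k$. The 3-valent surgery inserts at $v$ the \emph{Borromean family} $\beta_v\colon S^{\nu(v)}\to X(V_v)$ (\cite[\S3]{Wa21}, \cite[\S5.2]{BW}). This is the exterior of a family of string links whose trace in $I^{\nu(v)}\times D_v$ is the Borromean string link, framed by means of its Brunnian null-isotopies. We use only the two basic properties of the Borromean link.
\begin{enumerate}
\item[(Y1)] The family becomes null-homotopic when any one handle is capped off.
\item[(Y2)] Its total space has leaf forms with $\int\theta_{h_1}\theta_{h_2}\theta_{h_3}=\pm1$.
\end{enumerate}
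The forms in (Y2) are the Thom forms of the three spanning manifolds of the Borromean link, which meet transversally in one point (\cite[\S3]{Wa21}).

By Theorem~\ref{thm:gap}(1), $\beta_v$ lifts to $\calB(v)$, uniquely up to homotopy. Orient the sphere so that the integral in (Y2) is $+1$, and denote the resulting class by
\[ b(h_1,h_2,h_3)\in H_{\nu(v)}(\calB(v)). \]
Under permutations it changes sign like the monomial $h_1h_2h_3$ in graded commuting variables of degrees $|h|=a_h$. Its degree has the same parity as that of the monomial.

\section{Graph surgery}\label{s:graph}

In this section, we prove Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:gap} and the two theorems stated in \S\ref{ss:labelled}. Since $\partial$ preserves the degree, we fix $n\geq1$ and put $N=(2k-3)n$.

\subsection{Labelled graphs}\label{ss:labelled}

A \emph{labelled graph} $G$ is a subset $E(G)\subset\{1,\dots,3n\}$, together with a partition of the half-edges $e_+,e_-$ $(e\in E(G))$ into vertices, such that the resulting graph is connected of degree $n$. Write $G<G'$ if $G'$ is obtained from $G$ by contracting a nonempty forest. Put
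\[ \calB(G)=\prod_{v}\calB(v),\qquad L(G)=\bigotimes_vH_{\nu(v)}(\calB(v)). \]
Each edge contributes $2k-3$ to $\sum_v\sum_{h\in v}(a_h-1)$, so $\sum_v\nu(v)=N$.

Glue the disks $D_v$ by identifying $P_{e_+}$ with $P_{e_-}$ for each edge $e$. The result $U(G)$ is a framed thickening of $G$. It contains the handlebodies $V_v$ disjointly, with their leaves Hopf linked along the edges. Let $\calE(G)$ be the space of framed embeddings $U(G)\to D^{2k}$. \emph{Brunnian surgery on $G$} is the map
\begin{equation}\label{eq:sigma}
\sigma\colon\calE(G)\times\calB(G)\to X(D^{2k}),\qquad\sigma(f,x)=f_*\textstyle\sum_vx_v(0).
\end{equation}

\begin{Thm}[Composition]\label{thm:compose}
The spaces $\calE(G)$ are $(2k-4)$-connected. For $G<G'$, there are $(2k-4)$-connected spaces $\calM(G,G')$ with products
\begin{gather*}
\calM(G',G'')\times\calM(G,G')\to\calM(G,G''),\\
\calE(G')\times\calM(G,G')\to\calE(G),\qquad\calM(G,G')\times\calB(G)\to\calB(G')
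\end{gather*}
satisfying the following conditions.
\begin{enumerate}
\item The products are strictly associative, and $\sigma(fg,x)=\sigma(f,gx)$.
\item The component $(gx)_w$ depends only on $g$ and on the $x_v$ for $v$ contracted to $w$. It is the base point if all these $x_v$ are.
\end{enumerate}
\end{Thm}

By (2) and the connectedness of $\calM(G,G')$, we obtain linear maps $\rho\colon L(G)\to L(G')$ which are compatible with composition.

If $G$ is 3-valent, then $E(G)=\{1,\dots,3n\}$. Order the half-edges at each vertex as $h_{v1},h_{v2},h_{v3}$. In the graded commuting variables of \S\ref{ss:borromean}, write $\prod_{e=1}^{3n}e_+e_-=\ve\prod_vh_{v1}h_{v2}h_{v3}$ with $\ve=\pm1$, and put
\begin{equation}\label{eq:bG}
b(G)=\ve\bigotimes_vb(h_{v1},h_{v2},h_{v3})\in L(G).
\end{equation}
This does not depend on the orderings. The class $\sigma_*b(G)\in H_N(X(D^{2k}))$ is that of the 3-valent surgery on the directed graph $G$, oriented by $1\wedge\dots\wedge3n$ as in \cite[\S10.1]{BW}. Another convention for the signs of $\theta^0_\pm$ or of the Hopf link changes it by a sign depending only on $n$, which can be absorbed in $\overline\phi$.

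If $G'$ has excess 1, then exactly six labelled graphs satisfy $G<G'$: there are three splittings of the 4-valent vertex and two directions for the new edge.

\begin{Thm}[IHX relation]\label{thm:ihx}
If $G'$ has excess 1, then $\sum_{G<G'}\rho(b(G))=0$ in $L(G')$.
\end{Thm}

\subsection{The complex of flags}

For a flag $\omega=(G_0<\dots<G_p)$ with $p\geq0$, put
\[ Z(\omega)=\calE(G_p)\times\calM(G_{p-1},G_p)\times\dots\times\calM(G_0,G_1)\times\calB(G_0). \]
For $p\geq1$, multiplying two adjacent factors gives maps $\partial_i\colon Z(\omega)\to Z(\omega-G_i)$, $0\leq i\leq p$. They satisfy the simplicial identities by Theorem~\ref{thm:compose}(1).

For a vertex $v$ of $G_0$, let $\pi_v\colon Z(\omega)\to Z(\omega)$ replace $x_v$ by the base point. These maps are commuting idempotents. Call a chain \emph{reduced} if it is annihilated by all of them. The maps $\partial_i$ preserve reduced chains. This is clear for $i>0$, and for $i=0$ it follows from the identity $\pi_w\partial_0=\partial_0\prod_{v\mapsto w}\pi_v$ given by Theorem~\ref{thm:compose}(2).

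By the K\"unneth formula, the reduced chains have homology
\[ H_*(\calE(G_p)\times\dots\times\calM(G_0,G_1))\otimes\bigotimes_v\widetilde H_*(\calB(v)). \]
By Theorems~\ref{thm:gap} and \ref{thm:compose}, this is $L(G_0)$ in degree $N$ and zero in degrees $N+1,\dots,N+k-4$.

Let $C_{p,q}$ be the sum, over flags $G_0<\dots<G_p$, of the reduced $(N+q)$-chains if $q>0$, and of the reduced $N$-cycles if $q=0$. Let $C$ be the total complex, with differential $\delta=\sum_i(-1)^i\partial_i+(-1)^p\partial$, where the sum is omitted for $p=0$. Define also
\[ F_p=\bigoplus_{G_0<\dots<G_p}L(G_0). \]
This is a complex with differential $\delta=\sum_i(-1)^i\partial_i$, where $\partial_i$ omits $G_i$ and $\partial_0$ also applies $\rho$. We have two chain maps
\[ F\xleftarrow{\ \pi\ }C\xrightarrow{\ \sigma\ }S_{N+*}(X(D^{2k});\Q). \]
The map $\pi$ takes homology classes on $C_{*,0}$ and is zero elsewhere. The map $\sigma$ is induced by \eqref{eq:sigma} on $C_{0,*}$ and is zero elsewhere. It is a chain map because $\sigma\partial_0=\sigma\partial_1$.

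For a graph $\Gamma$, let $C(\Gamma)\subset C$ and $F(\Gamma)\subset F$ be the subcomplexes given by the flags whose last term contracts onto a graph isomorphic to $\Gamma$. Here directions are ignored, and the empty contraction is allowed.

\begin{Lem}\label{lem:kernel}
The map $\pi\colon C\to F$ is surjective, and its kernel has no homology in degrees $\leq k-4$. The same holds for $C(\Gamma)\to F(\Gamma)$.
\end{Lem}

\begin{proof}
Surjectivity holds flag by flag. The kernel is a first quadrant double complex whose columns are exact in degrees $q\leq k-4$.
\end{proof}

\subsection{From graphs to flags}\label{ss:psi}

For oriented graphs $G$ and $\Gamma$, let $\langle G,\Gamma\rangle$ be the number of isomorphisms $G\to\Gamma$ of undirected graphs, counted with their signs on orientations. Isomorphisms are understood as bijections of half-edges. Orient $G/e$ by $o(G)=e\wedge o(G/e)$. An isomorphism from $G$ to a splitting of $\Gamma$ is the same as a non-loop edge $e$ of $G$ together with an isomorphism $G/e\to\Gamma$. Hence
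\begin{equation}\label{eq:adjoint}
\langle G,\partial\Gamma\rangle=\sum_{e\text{ not a loop}}\langle G/e,\Gamma\rangle.
\end{equation}
For $\Gamma$ of degree $n$ and excess $m$, define
\[ \psi(\Gamma)=\frac{(-1)^{m(m+1)/2}}{2^{3n}(3n)!}\sum_{G_0,e_1,\dots,e_m}\langle G_m,\Gamma\rangle\;b(G_0)\,[G_0<\dots<G_m]\ \in F_m(\Gamma). \]
Here $G_0$ runs over the 3-valent labelled graphs, oriented by $1\wedge\dots\wedge3n$. The sequence $e_1,\dots,e_m$ runs over the ordered forests in $G_0$, and $G_i=G_{i-1}/e_i$.

\begin{Lem}\label{lem:psi}
We have $\delta\psi(\Gamma)=\psi(\partial\Gamma)$.
\end{Lem}

\begin{proof}
Let $m\geq1$. If $G_1<\dots<G_m$ is fixed, the six choices of $G_0$ have the same label $e_1$ and induce the same orientation on $G_m$. Hence $\partial_0\psi(\Gamma)=0$ by Theorem~\ref{thm:ihx}. For $0<i<m$, exchanging $e_i$ and $e_{i+1}$ reverses the orientation of $G_m$ and changes only the term $G_i$ of the flag. Hence $\partial_i\psi(\Gamma)=0$. Finally, summing over $e_m$ and using \eqref{eq:adjoint} gives $(-1)^m\partial_m\psi(\Gamma)=\psi(\partial\Gamma)$.
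\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a basis of $\GC^{(n,\leq\mu)}$ consisting of graphs. By induction on the excess, we lift $\psi$ to a chain map $\widetilde\psi$ into $C$ with $\widetilde\psi(\Gamma)\in C(\Gamma)$. Then we put $\overline\phi=\sigma\widetilde\psi$.

In excess 0, represent $b(G)$ by a fixed point of $\calE(G)$ times the product of the Borromean spheres. This cycle is reduced, since each $\pi_v$ makes it degenerate. The sum defining $\psi(\Gamma)$ has one term for each of the $2^{3n}(3n)!$ ways to label and direct the edges of $\Gamma$. So $\overline\phi(\Gamma)$ is the average of the 3-valent surgery cycles of $\Gamma$, which proves (1).

Let $\Gamma$ have excess $m$ with $1\leq m\leq\mu$. Choose $c\in C_m(\Gamma)$ with $\pi c=\psi(\Gamma)$. Each term of $\partial\Gamma$ contracts onto $\Gamma$, so $\widetilde\psi(\partial\Gamma)\in C(\Gamma)$. By Lemma~\ref{lem:psi}, $\delta c-\widetilde\psi(\partial\Gamma)$ is an $(m-1)$-cycle in $C(\Gamma)\cap\ker\pi$. By Lemma~\ref{lem:kernel}, it equals $\delta c'$ for some $c'\in C_m(\Gamma)\cap\ker\pi$. Put $\widetilde\psi(\Gamma)=c-c'$. This completes the induction and proves (2).

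The difference of two lifts of $\psi$ is a chain map into $\ker\pi$, which has no homology in degrees $\leq\mu$. It is therefore null-homotopic. Since a lift restricts to a lift for smaller $\mu$, this proves (3).
\end{proof}

\begin{Rem}
One may prefer other cycles $\phi_0(\Gamma)$ representing the same 3-valent surgery classes, such as those of \cite{BW}. Write $\phi_0-\overline\phi=\partial h$ on a basis in excess 0, and let $h=0$ in positive excess. Then $\overline\phi+\partial h+h\partial$ is a chain homotopic map which extends $\phi_0$ exactly.
\end{Rem}

\section{$\ell$-valent vertex: Proof of Theorem~\ref{thm:gap}}\label{s:vertex}

We omit $v$ from the notation.

\subsection{Step 1: Split the cube}
Let $h\in v$. There is an isotopy of framed self-embeddings of $D_v$, supported near $P_h$, which shrinks $P_h$ into the central disk. It preserves each $V^{T\cup h}$, and its final map sends $V^{T\cup h}$ into $V^T$. So the map of cubes $X(V^T)\to X(V^{T\cup h})$, $T\subset v-h$, has a homotopy section.

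For disjoint $R,T\subset v$, let $\Phi(R,T)$ be the total fiber of the cube $S\mapsto X(V^{T\cup S})$, $S\subset R$. For $h\notin R\cup T$, the space $\Phi(R\cup h,T)$ is the homotopy fiber of $\Phi(R,T)\to\Phi(R,T\cup h)$, and this map has a homotopy section. By induction on $|R|$, the group $\pi_i\Phi(R,T)$ is the subgroup of $\pi_iX(V^T)$ of classes killed by capping off any $h\in R$. The case $R=v$ is assertion (1).

\subsection{Step 2: Pass to embeddings}
Fix $h_0\in v$ and put $p=2k-1-a_{h_0}$. Let $H$ be a tubular neighborhood of the $p$-disk $Q^*_{h_0}$, and let $\partial_0H=H\cap\partial D_v$. Mapping spaces out of $H$ are taken relative to $\partial_0H$. For $T\subset v-h_0$, the manifold $V^T$ is, up to a collar, the complement of $H$ in $V^{T\cup h_0}$.

The loop space $\Omega\calB(v)$ is the total fiber of $T\mapsto\Diff^\fr_\partial(V^T)$. We compute it using \eqref{eq:derivative}, taking homotopy fibers in the direction $h_0$ first. For the cube $\Map_\partial(V^T,\GL_{2k}(\R))$, these fibers are $\Omega\Map(H,\GL_{2k}(\R))$. They do not depend on $T$, so the total fiber of this cube is weakly contractible. For the cube $\Diff_\partial(V^T)$, the fibers are $\Omega\Emb(H,V^{T\cup h_0})$, by isotopy extension. Hence, for $i\geq1$,
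\[ \pi_i\calB(v)\cong\pi_i\operatorname*{tfib}_{T\subset v-h_0}\Emb(H,V^{T\cup h_0}). \]

\subsection{Step 3: Pass to maps}
Apply Theorem~\ref{thm:GK} to the disks $Q_h^*\subset D_v$, $h\neq h_0$. Since $\Map(H,-)\simeq\Omega^p(-)$, we obtain a map from the last total fiber to $\Omega^p\operatorname{tfib}_TV^{T\cup h_0}$ of connectivity
\[ 2k-2p-1+\sum_{h\neq h_0}(a_h-1)=\nu+a_{h_0}-1\geq\nu+k-2. \]
It is thus an isomorphism on $\pi_i$ for $1\leq i\leq\nu+k-3$.

The cube $T\mapsto V^{T\cup h_0}$ is equivalent to the cube of wedges $\bigvee_{h\notin T\cup h_0}S^{a_h}$ and collapse maps. By Hilton's theorem (\cite{Hil}), the homotopy groups of a wedge of simply connected spheres are the direct sum of those of one sphere for each basic Whitehead product. A product in which the letter $h$ occurs $n_h$ times has dimension $1+\sum n_h(a_h-1)$. The total fiber retains the products with $n_h\geq1$ for all $h\neq h_0$. Of these, $(\ell-2)!$ have all $n_h=1$, and their dimension is $\nu+p$. The others have dimension at least $\nu+p+k-2$.

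A sphere $S^j$ has no rational homotopy in degrees strictly between $j$ and $2j-1$. It follows that $\calB(v)$ is $(\nu-1)$-connected, that $\pi_\nu$ has rank $(\ell-2)!$, and that $\pi_i\otimes\Q=0$ for $\nu<i\leq\nu+k-3$. Now $\nu\geq k-3\geq2$. The rational Hurewicz map of a $(\nu-1)$-connected space is bijective in degree $\nu$ and surjective in positive degrees up to $2\nu-1$ (\cite{KK}). As $2\nu-1\geq\nu+k-4$, assertion (2) follows.\qed

\section{Operations for vertex surgery: Proof of Theorem~\ref{thm:compose}}\label{s:operations}

Let $G<G'$. The vertices of $G$ lying over a vertex $w$ of $G'$, together with the contracted edges between them, form a tree $\tau$. We call the elements of $w$ its \emph{legs}. Let $U(\tau)$ be obtained by gluing the disks $D_v$, $v\in\tau$, along the ports of the edges of $\tau$. Let $\calE(\tau)$ be the space of framed embeddings $U(\tau)\to D_w$ which are the identity on the ports of the legs.

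\subsection{Spaces of embeddings}

\begin{Lem}\label{lem:connected}
The spaces $\calE(G)$ and $\calE(\tau)$ are $(2k-4)$-connected.
\end{Lem}

\begin{proof}
Remove the ports of the legs, if there are any. The source is then a thickened graph and the target is a disk, and the embeddings are prescribed along some disks in the boundary. By the Smale--Hirsch theorem, the corresponding space of framed immersions is weakly equivalent to the space of continuous maps relative to those disks, which is contractible. So a family of framed embeddings over $S^j$, $-1\leq j\leq2k-4$, extends to a family of framed immersions over $D^{j+1}$.

Since $(j+1)+2<2k$, a perturbation relative to $S^j$ makes all these immersions injective on the core graph. By compactness, they are embeddings on a fixed neighborhood of the union of the core and the prescribed disks. Precompose with an isotopy of framed self-embeddings which shrinks the source into that neighborhood. This gives a null-homotopy of the original family through framed embeddings.
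\end{proof}

\subsection{Composition of Brunnian families}

Capping off a leg $s$ trivializes the vertex which carries $s$. This frees the other ports at that vertex, so its neighbors can be trivialized next, and so on through the tree. We record the timing of this process by little intervals.

\begin{Def}[Schedule]
A \emph{schedule} for $\tau$ assigns a closed interval $J_{s,v}\subset I$ of positive length to each leg $s$ and vertex $v$. We require $\max J_{s,u}\leq\min J_{s,v}$ whenever the path from $s$ to $v$ passes through $u\neq v$. Let $\lambda_{s,v}\colon I\to I$ be the continuous function which is $0$ before $J_{s,v}$, affine on it, and $1$ after it.
\end{Def}

The schedules form a nonempty convex set. Define
\[ \calM(G,G')=\prod_{w\in V(G')}\bigl(\calE(\tau_w)\times\{\text{schedules for }\tau_w\}\bigr), \]
where $\tau_w$ is the tree over $w$. This space is $(2k-4)$-connected by Lemma~\ref{lem:connected}.

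Fix $w$, an embedding $f\in\calE(\tau)$ and a schedule. For $t\in I^w$ and $v\in\tau$, define $t^v\in I^v$ by
\[ t^v_h=\max\{\lambda_{s,v}(t_s)\mid\text{the path from the leg $s$ enters $v$ through $h$}\}. \]
For $x=(x_v)\in\prod_{v\in\tau}\calB(v)$, put
\begin{equation}\label{eq:compose}
y(t)=f_*\sum_{v\in\tau}x_v(t^v)\in X(D_w).
\end{equation}

\begin{Lem}
The sum \eqref{eq:compose} is defined and continuous in all variables, and $y\in\calB(w)$.
\end{Lem}

\begin{proof}
Suppose that $h\in v$ belongs to an edge of $\tau$ with other endpoint $u$, and that $t^v_h>0$. Then $\lambda_{s,v}(t_s)>0$ for some leg $s$ whose path to $v$ passes through $u$. Hence $\lambda_{s,u}(t_s)=1$, and $x_u(t^u)=*$ by (B2). Thus a vertex uses the whole port of an edge only when its neighbor is trivial.

By (B1), the point $(x_v(t^v))_v$ therefore lies in a product $\prod_vX(W_v)$, where the $W_v\subset U(\tau)$ are disjoint and each is either empty or of the form $V_v^T$. The sum is defined on each of these finitely many closed subspaces of $\prod_vX(D_v)$, and the definitions agree on overlaps. This gives continuity.

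If $t_s=0$, then $t^v_s=0$ at the vertex $v$ carrying $s$, so the $W_v$ may be taken to meet $P_s$ only in $L_s$. Since $f$ is injective and is the identity on $P_s$, condition (B1) holds for $y$. If $t_s=1$, then every $t^v$ has a coordinate equal to 1, which gives (B2). Finally, $y$ is the base point if all the $x_v$ are, so $y$ lies in the base point component.
\end{proof}

This defines $\calM(G,G')\times\calB(G)\to\calB(G')$ and proves Theorem~\ref{thm:compose}(2).

\subsection{Associativity}

The embeddings in a point of $\calM(G,G')$ are the identity on the ports. They therefore glue to a framed embedding $U(G)\to U(G')$, and likewise over each tree of a further contraction $G'<G''$. Composing with these gives the product $\calE(G')\times\calM(G,G')\to\calE(G)$, and the embedding part of the product on $\calM$. Setting $t=0$ in \eqref{eq:compose} gives $\sigma(fg,x)=\sigma(f,gx)$.

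It remains to compose schedules. Let $v\mapsto w\mapsto z$ be vertices of $G<G'<G''$, and let $s\in z$ be a leg. Let $s'$ be the half-edge through which the path from $s$ enters $w$. Put
\[ \lambda_{s,v}=\lambda_{s',v}\circ\lambda_{s,w}, \]
that is, insert $J_{s',v}$ affinely into $J_{s,w}$. Suppose that $u$ precedes $v$ on the path from $s$. If $u$ also lies over $w$, then $J_{s,u}$ precedes $J_{s,v}$ by the schedule for $\tau_w$. Otherwise the same follows from the schedule for the tree over $z$ in $G'$. So we obtain a schedule, and this product is associative.

Nondecreasing functions commute with maxima, so $(t^w)^v=t^v$. Substituting \eqref{eq:compose} into itself now gives $g'(gx)=(g'g)x$. This completes the proof of Theorem~\ref{thm:compose}.\qed

\section{Leaf forms and orientations: Proof of Theorem~\ref{thm:ihx}}\label{s:leaf}

\subsection{The six terms}

Let $w=\{1,2,3,4\}$ be the 4-valent vertex of $G'$, and let $e$ be the missing edge label. The six graphs $G$ correspond to the ordered partitions $T=(ij|lm)$ of $w$, with $i<j$ and $l<m$. The vertices of $G$ over $w$ are
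\[ u=\{i,j,e_+\},\qquad v=\{e_-,l,m\}. \]
Put $\overline T=(lm|ij)$. In the graded commuting variables, define $\ve_T=\pm1$ by $1\cdot2\cdot3\cdot4=\ve_T\,ijlm$. Since $e_+e_-$ is odd,
\[ e_+e_-\cdot1\cdot2\cdot3\cdot4=s_T\,(ij\,e_+)(e_-\,lm),\qquad s_T=\ve_T(-1)^{a_i+a_j}. \]
Let $M_u,M_v$ be the oriented spheres representing $b(i,j,e_+)$ and $b(e_-,l,m)$. Composition gives a map $M_T=M_u\times M_v\to\calB(w)$. At the other vertices we may compose with the identity embedding and the intervals $I$. By \eqref{eq:bG}, it therefore suffices to prove
\begin{equation}\label{eq:ihx}
\sum_Ts_T[M_T]=0\quad\text{in }H_{\nu(w)}(\calB(w)).
\end{equation}

Let $E_T\to M_T$ be the $V_w$-bundle given by $M_T\to\calB(w)\to X(V_w)$. We identify $V_u,V_v$ with their disjoint images in $V_w$. The bundle $E_T$ is trivial outside them, and inside them it is pulled back from the Borromean bundles $E_u\to M_u$ and $E_v\to M_v$. The leaf forms $\theta_i,\theta_j$ of $E_u$ and $\theta_l,\theta_m$ of $E_v$ extend by zero to leaf forms on $E_T$. We always use these.

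\subsection{Extending leaf forms}

\begin{Lem}\label{lem:extend}
Let $W$ be a compact manifold with a map to $\calB(w)$ which is pointed on each boundary component. Let $E\to W$ be the associated $V_w$-bundle. Any leaf forms over the components of $\partial W$ extend to closed forms $\theta_1,\dots,\theta_4$ on $E$, equal to $\theta^0_1,\dots,\theta^0_4$ near $W\times\partial V_w$, such that for $i<j$ we have $\theta_i\theta_j=d\theta_{ij}$ with $\theta_{ij}$ relative.
\end{Lem}

\begin{proof}
Put $\nu=\nu(w)$. Let $W'$ be a regular neighborhood of the $(\nu-1)$-skeleton of $W$, containing the base points. By Theorem~\ref{thm:gap}, we may assume that the map is constant on $W'$. Let $E'\subset E$ be the union of $W'\times V_w$ and a collar of $W\times\partial V_w$. By \eqref{eq:lowdeg} and the Serre spectral sequence, $H^r(E,E';\R)=0$ for $r<\nu+k$. Moreover,
\[ \nu+k=a_1+a_2+a_3+a_4-k-1\geq a_i+a_j+k-3>a_i+a_j. \]
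Hence the forms $\theta^0_h$ on $E'$ extend to closed forms on $E$. Their pairwise products vanish on $E'$, so they are exact relative to $E'$.

Over $\partial W$, these forms differ from the given leaf forms by differentials of relative forms. Extend those relative forms over $W$ and add their differentials. The products remain differentials of relative forms.
\end{proof}

\subsection{The integral for a tree}

\begin{Lem}\label{lem:tree}
Fix $T$, and choose any relative primitives of the pairwise products of the leaf forms on $E_T$. For $T'=(i'j'|l'm')$, put $I_{T'}=\ve_{T'}\int_{E_T}\theta_{i'j'}\theta_{l'}\theta_{m'}$. Then
\[ s_TI_{T'}=\begin{cases}\kappa&(T'=T\text{ or }\overline T),\\0&(\text{otherwise}),\end{cases} \]
where $\kappa=\pm1$ does not depend on $T$.
\end{Lem}

\begin{proof}
If $T'\neq T,\overline T$, then one of $\theta_{l'},\theta_{m'}$ is supported in $V_u$ and the other in $V_v$, so $I_{T'}=0$. Applying the Stokes theorem to $\theta_{ij}\theta_{lm}$ gives
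\[ \int_{E_T}\theta_{ij}\theta_l\theta_m=(-1)^{(a_i+a_j)(a_l+a_m)}\int_{E_T}\theta_{lm}\theta_i\theta_j, \]
that is, $I_T=I_{\overline T}$. It remains to compute $I_T$.

Its integrand is supported in $M_u\times E_v$, where $\theta_{ij}$ is closed. Let $\alpha=\int_{M_u}\theta_{ij}$, a closed form on $E_v$ of degree $a_i+a_j-1-\nu(u)=k$. By the Wang sequence, $H_k(E_v)$ is spanned by the $k$-dimensional leaves of the base fiber and possibly a constant section. Apart from the leaf $c_-$ of $e_-$, these generators can be represented in $M_v\times((L_l\cup L_m)\cap\partial V_w)$, where both $\alpha$ and $\theta_{e_-}$ vanish. So $\alpha$ is cohomologous to $\gamma\theta_{e_-}$, where $\gamma=\int_{M_u\times c_-}\theta_{ij}$. Since $\theta_l\theta_m$ is closed and relative on $E_v$,
\[ \int_{E_T}\theta_{ij}\theta_l\theta_m=\int_{E_v}\alpha\,\theta_l\theta_m=\gamma\int_{E_v}\theta_{e_-}\theta_l\theta_m=\gamma. \]

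To find $\gamma$, restrict to $M_u\times\{*\}\subset M_T$. The form $\alpha'=\int_{M_u}\theta_{ij}$ is closed on $V_w-\operatorname{Int}V_u$. The form $\theta^0_{e_+}|_{\partial V_u}$ is dual to the belt sphere of the handle of $L_+$. That sphere is homologous to $\pm c_-$ in $P-\operatorname{Int}L_+$, because the leaves form a Hopf link. Hence
\[ \int_{\partial V_u}\alpha'\theta^0_{e_+}=\kappa_0\int_{c_-}\alpha'=\kappa_0\gamma, \]
with a sign $\kappa_0$ which depends only on the model $P$. The Stokes theorem on $E_u$ now gives
\[ 1=\int_{E_u}\theta_i\theta_j\theta_{e_+}=(-1)^{\nu(u)}\int_{M_u\times\partial V_u}\theta_{ij}\theta^0_{e_+}=(-1)^{\nu(u)}\kappa_0\gamma. \]
As $\nu(u)\equiv a_i+a_j+k-1$ mod 2, we obtain $s_TI_T=(-1)^{a_i+a_j}\gamma=(-1)^{k-1}\kappa_0$.
\end{proof}

\subsection{Counting relations}

\begin{proof}[Proof of Theorem~\ref{thm:ihx}]
Put $\nu=\nu(w)$. Let $R\subset\Q^6$ be the space of vectors $(r_T)$ such that $\sum_Tr_Ts_T[M_T]=0$ in $H_\nu(\calB(w))$. This homology group has dimension 2 by Theorem~\ref{thm:gap}, so $\dim R\geq4$.

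Let $(r_T)\in R$. After rescaling, we may assume that the $r_T$ are integers and that the relation holds in integral homology. Since $\calB(w)$ is $(\nu-1)$-connected, its oriented bordism group in degree $\nu$ is $\Omega^{SO}_\nu\oplus H_\nu(\calB(w);\Z)$. The manifolds $M_T$ are boundaries. Hence there is a compact oriented manifold $W\to\calB(w)$ with $\partial W=\sum_Tr_Ts_TM_T$.

Extend the leaf forms over $W$ by Lemma~\ref{lem:extend}. For each $T'$, the relative form $\ve_{T'}\theta_{i'j'}\theta_{l'}\theta_{m'}$ is a primitive of $\theta_1\theta_2\theta_3\theta_4$. By the Stokes theorem and Lemma~\ref{lem:tree},
\[ \int_E\theta_1\theta_2\theta_3\theta_4=\kappa\,(r_{T'}+r_{\overline{T'}}). \]
Thus $R$ is contained in the subspace of $\Q^6$ on which the three sums $r_T+r_{\overline T}$ agree. That subspace has dimension 4, so it equals $R$. It contains $(1,\dots,1)$, which proves \eqref{eq:ihx}.
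\end{proof}

\section{Concluding remarks}\label{s:concluding}

We have not compared $\overline\phi$ with the map of \cite{BW} in positive excess. Nor have we treated the other results stated there, namely the detection of the classes by configuration space integrals, which is deferred to a sequel, and the lift of the class of the wheel cycle to homotopy.

\begin{Prob}
Show that the two maps are chain homotopic in the range where both are defined.
\end{Prob}

The relation between $k$ and $\mu$ entered only through Lemma~\ref{lem:kernel}. It reflects the classes in $H_*(\calB(v))$ about $k$ degrees above the lowest one, such as those from Whitehead products with a repeated letter.

\begin{Prob}
Does $\psi$ lift to $C$ in every excess, for a fixed $k$?
\end{Prob}

\end{document}
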